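# Well-posedness and Robust Convergence of Monolithic Schwarz Preconditioners for the Discretized Stokes Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that GMRES with the two-level monolithic overlapping Schwarz preconditioner is scalable for the Stokes equations, mixed linear elasticity and the Oseen equations. This behavior has been observed since 1998, but to our knowledge it has not been proved. We regard the shifted preconditioned equations as a family of saddle point problems and show that they are uniformly well-posed for shifts on a half-line. For a fixed relative overlap, the resulting iteration bound is independent of the mesh size, the number of subdomains and the Poisson ratio. It covers Taylor–Hood elements as well as discontinuous pressures. For symmetric problems with discontinuous pressures, the bound is $(H/\delta)^{3/2}$ up to a logarithm of $H/\delta$. The undamped method is covered for small overlap, and every overlap of a few element layers or more is covered if the coarse correction is damped by a fixed factor.

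## 1 Introduction

Incompressible flow, nearly incompressible elasticity and fluid-structure interaction lead to large saddle point systems. Their preconditioners fall into two classes. Block preconditioners treat velocity and pressure separately. Monolithic preconditioners solve small copies of the whole coupled problem.

The theory of the first class is mature. Once the system is uniformly well-posed in suitable norms, the Riesz map is a robust preconditioner [17]. This principle has been applied to fluid-structure interaction [22] and, recently, to complicated geometries [21].

The basic method of the second class is the overlapping Schwarz method of Klawonn and Pavarino [14, 15]. It adds the solutions of saddle point problems on overlapping subdomains and on a coarse mesh. Their experiments indicate that the number of GMRES iterations does not grow with the mesh resolution, the number of subdomains or the Poisson ratio. Variants are widely used for flow problems [13] and for fluid-structure interaction [2].

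The available analysis concerns other operators. Brenner [6] works in a divergence-free space. Dohrmann and Widlund [11] and Cai, Pavarino and Widlund [7] eliminate a discontinuous pressure from nearly incompressible elasticity. For the resulting positive definite system they obtain condition numbers of order $(H/\delta)^3$ times logarithms, where $H$ is the subdomain size and $\delta$ is the overlap. On numerical evidence, [7] suggests that an analogous result holds for the saddle point formulation. The theory of indefinite problems in [8] needs the indefinite part to be of lower order, which the pressure is not. Schöberl and Zulehner [18] analyze specially scaled Schwarz smoothers within multigrid. We know of no iteration bound for the method of [14] itself.

One obstacle is that the coarse velocities which satisfy the coarse constraint do not satisfy the fine one. Xu and Yang [22] met a similar mismatch between discrete and continuous kernels. They obtained well-posedness, uniformly in all parameters, in a velocity norm that measures only the part of the divergence seen by the pressure space. We also seek uniform well-posedness, for the preconditioned operator $T$, and include the spectral variable $z$ among the parameters. The equation $(T-z)x=f$ turns out to control exactly that part of the divergence. This is the starting point for proving uniform well-posedness for all real $z\le0$.

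Well-posedness on a half-line is enough for GMRES, because the spectrum cannot then surround the origin. We obtain the bound
$$
n\le C\Big(\frac H\delta\Big)^{\kappa}\log\frac{2H}{\delta\cdot\mathrm{tol}}
$$
on the number of iterations. The constants $C$ and $\kappa$ do not depend on $h$, $H$, $\delta$, the number of subdomains or the Poisson ratio. In the symmetric case with discontinuous pressures, $\kappa=3/2$.

Section 2 describes the model. Section 3 defines the Schwarz operator and proves the well-posedness of the shifted problems. Section 4 derives the iteration bounds and compares them with earlier results.

## 2 A saddle point model

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $|\cdot|_j$ for the $H^j$ seminorm.

**The weak formulation.** Find $u\in H_0^1(\Omega)^d$ and $p\in L_0^2(\Omega)$ such that, for all $v$ and $q$ in the same spaces,
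$$
a(u,v)-(p,\nabla\cdot v)=\langle F,v\rangle,\qquad (\nabla\cdot u,q)+\varepsilon(p,q)=0. \tag{1}
$$
Here $0\le\varepsilon\le1$, and the real bilinear form $a$ satisfies
$$
a(v,v)\ge\alpha|v|_1^2,\qquad |a(u,v)|\le\alpha^{-1}|u|_1|v|_1
$$
for some $\alpha>0$.

After scaling the viscosity or shear modulus $\mu$ to one, (1) includes the Stokes equations ($\varepsilon=0$) and linear elasticity ($\varepsilon=\mu/\lambda$). It also includes the Oseen equations with a bounded divergence-free wind, for which $\alpha$ depends on the Reynolds number.

We complexify all spaces and take forms to be antilinear in the second argument. For $x=(u,p)$ and $y=(v,q)$, define
$$
\mathcal K(x,y)=a(u,v)-(p,\nabla\cdot v)+(\nabla\cdot u,q)+\varepsilon(p,q),\qquad \|x\|_X^2=|u|_1^2+\|p\|^2.
$$
The sign of the second equation is chosen as in [3], so that
$$
\operatorname{Re}\mathcal K(x,x)=\operatorname{Re}a(u,u)+\varepsilon\|p\|^2\ge0. \tag{2}
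$$
The Schwarz operator below does not depend on this choice.

## 3 Finite element discretization and the Schwarz method

### 3.1 Space discretization

Let $\mathcal T_H$ be a conforming affine mesh of simplices or parallelepipeds, and let $\mathcal T_h$ be a refinement of it. Both are shape regular and quasi-uniform, with maximal diameters $H$ and $h$.

The velocity spaces $\mathbb V_H\subset\mathbb V_h\subset H^1_0(\Omega)^d$ are finite element spaces, and $\mathbb V_H$ contains the lowest-order Lagrange fields. The spaces $\mathbb M_H\subset\mathbb M_h$ are Lagrange spaces of fixed degree on the two meshes, either both discontinuous or both continuous. We set
$$
\mathbb Q_h=\mathbb M_h\cap L_0^2(\Omega),\qquad \mathbb X_h=\mathbb V_h\times\mathbb Q_h,\qquad \mathbb Z_h=\{v\in\mathbb V_h:(\nabla\cdot v,q)=0\ \ \forall q\in\mathbb Q_h\},
$$
and define $\mathbb Q_H$, $\mathbb X_H$ and $\mathbb Z_H$ in the same way. In general $\mathbb Z_H\not\subset\mathbb Z_h$.

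We partition $\Omega$ into subdomains $\omega_1,\dots,\omega_N$, each a face-connected union of a bounded number of coarse elements. Each $\omega_i$ is extended to a union $\Omega_i$ of fine elements with
$$
\{y\in\Omega:\operatorname{dist}(y,\omega_i)<\delta\}\subset\Omega_i\subset\{y:\operatorname{dist}(y,\omega_i)\le C\delta\},\qquad \delta\le H.
$$
Every point then lies in a bounded number of the $\Omega_i$. The mean of $q$ over $\Omega_i$ is denoted by $\bar q_i$.

### 3.2 The monolithic Schwarz operator

Following [14], let $\mathbb X_0=\mathbb X_H$. For $i\ge1$, let $\mathbb X_i=\mathbb V_i\times\mathbb Q_i$ consist of the members of $\mathbb X_h$ that vanish outside $\Omega_i$. Local pressures thus have zero mean. Define $P_i:\mathbb X_h\to\mathbb X_i$ by
$$
\mathcal K(P_ix,y)=\mathcal K(x,y)\qquad\forall y\in\mathbb X_i.
$$
The preconditioned operator is
$$
T=\sum_{i=0}^N\theta_iP_i,\qquad \theta_0=\theta\in(0,1],\quad \theta_1=\dots=\theta_N=1.
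$$
The method of [14] has $\theta=1$.

Let $\hat{\mathbb M}$ be the sum of $\mathbb M_H$ and the functions that are constant on each $\omega_i$. Let $E$ be the $L^2$ projection onto $\hat{\mathbb M}$. We assume stability on the fine mesh, on the subdomains and on the coarse mesh.

- **(A1)** There is a projection $\Pi_h$ of $H_0^1(\Omega)^d$ onto $\mathbb V_h$ with $|\Pi_hv|_1\le C|v|_1$ and $(\nabla\cdot(v-\Pi_hv),q)=0$ for all $q\in\mathbb M_h$. It enlarges supports by at most a distance $c_Fh$, and $\delta\ge(2c_F+4)h$.
- **(A2)** For $i\ge1$ and $q\in\mathbb M_h$,
$$\|q-\bar q_i\|_{L^2(\Omega_i)}\le C\sup_{v\in\mathbb V_i}\frac{|(q,\nabla\cdot v)|}{|v|_1}.$$
- **(A3)** For each $\hat q\in\hat{\mathbb M}$ with zero mean there is $v\in\mathbb V_H$ with
$$E\nabla\cdot v=\hat q,\qquad |v|_1\le C\|\hat q\|,\qquad \|(I-E)\nabla\cdot v\|\le\gamma\|\hat q\|.$$

Assumption (A3) is the inf-sup condition for $\mathbb V_H$ and $\hat{\mathbb M}$. Its last inequality only names a constant $\gamma\le C$.

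The notation $\lesssim$ and the letters $c,C$ refer to constants that depend only on $\Omega$, $\alpha$, $\theta$, the polynomial degrees, the shape constants and the constants in (A1)–(A3). In particular, they do not depend on $h$, $H$, $\delta$, $N$ or $\varepsilon$.

**Remark.**

- Local Fortin projections as in (A1) are classical for the usual pairs with discontinuous pressure [4]. For Taylor–Hood elements see [10, 12]. Assumption (A2) says that the pair is stable on each $\Omega_i$.
- For discontinuous pressures $\hat{\mathbb M}=\mathbb M_H$, so (A3) is the stability of the coarse pair.
- For simplicial Taylor–Hood elements of velocity degree $k$, (A3) is the stability of an enriched pair, as studied in [5]. It can be checked as follows. Suppose that every coarse simplex has $d$ linearly independent edges not lying in $\partial\Omega$. Suppose also that $\mathbb V_H$ is stable with the subdomain constants. The usual face-bubble argument gives this for $k\ge d$, and also for $k=2$ when the subdomains are cubes cut into tetrahedra.

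  Write $\hat q=q+q_c$, with $q\in\mathbb M_H$ and $q_c$ constant on subdomains. Put $v=-H^2\sum_e\lambda_e(t_e\cdot\nabla q)t_e$. The sum is over the edges not in $\partial\Omega$, $t_e$ is the unit tangent, and $\lambda_e$ is the quadratic edge bubble. Then $v\in\mathbb V_H$ has zero normal component on all faces. Hence $(\nabla\cdot v,\hat q)\gtrsim H^2|q|_1^2$ and $|v|_1\lesssim H|q|_1$. Since $\hat q$ differs from its subdomain means by $O(H|q|_1)$ in $L^2$, (A3) follows.

The last assumption relates the overlap to the coarse space. On $L^2(\Omega)$ define
$$
Lq=\sum_{i=1}^N(q-\bar q_i)\mathbf 1_{\Omega_i},\qquad \xi=\|(I-E)LE\|.
$$
The operator $L$ is self-adjoint, and
$$
(Lq,q)=\sum_{i=1}^N\|q-\bar q_i\|^2_{L^2(\Omega_i)}\ge\sum_{i=1}^N\|q-\bar q_i\|^2_{L^2(\omega_i)}\ge\|(I-E)q\|^2. \tag{3}
$$

- **(A4)** Either $\gamma\xi\le1/2$ or $\theta\gamma^2\le2$.

**Lemma 1.** *Assumption (A4) holds in each of the following cases.*

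1. *$\delta\le c_1H$, for a sufficiently small constant $c_1>0$, and $\theta$ is arbitrary.*
2. *The pressures are discontinuous, each $\Omega_i$ is a union of coarse elements, and $\theta$ is arbitrary.*
3. *The overlap is arbitrary and $\theta\gamma^2\le2$.*

*In the first two cases $\gamma\xi\le1/2$.*

*Proof.* For $q\in\hat{\mathbb M}$, the function $\sum_i(q-\bar q_i)\mathbf 1_{\omega_i}$ belongs to $\hat{\mathbb M}$. Therefore
$$
\|(I-E)Lq\|\le\Big\|\sum_i(q-\bar q_i)\mathbf 1_{\Omega_i\setminus\omega_i}\Big\|\lesssim(\delta/H)^{1/2}\|q\|.
$$
Here we used $|\Omega_i\setminus\omega_i|\lesssim\delta H^{d-1}$ and the inverse estimate $\|q\|_{L^\infty(K)}\lesssim H^{-d/2}\|q\|_{L^2(K)}$ on coarse elements. This proves case 1. In case 2, $L$ maps $\mathbb M_H$ into itself, so $\xi=0$. Case 3 is the second alternative of (A4). ∎

From now on we assume (A1)–(A4). If $\Omega$ is not simply connected, we also assume $H\le H_0$, where the constant $H_0$ is fixed in the proof of Theorem 1.

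### 3.3 Reformulation as a family of shifted problems

**Lemma 2.** *Let $\mathbb Y$ be $\mathbb X_h$ or one of the $\mathbb X_i$. Then $\|x\|_X\lesssim\|\mathcal K(x,\cdot)\|_{\mathbb Y'}$ for all $x\in\mathbb Y$. Moreover, $\|T\|\le M$ for a constant $M$.*

*Proof.* Let $\beta=\|\mathcal K(x,\cdot)\|_{\mathbb Y'}$. By (2), $|u|_1^2\lesssim\beta\|x\|_X$. The inf-sup condition on $\mathbb Y$, which follows from (A1), (A2) or (A3), gives $\|p\|\lesssim|u|_1+\beta$. Together these prove the first claim.

Bounded overlap gives the first of the inequalities
$$
\Big\|\sum_iy_i\Big\|_X^2\lesssim\sum_i\|y_i\|_X^2\quad(y_i\in\mathbb X_i),\qquad \sum_i\|G\|_{\mathbb X_i'}^2\lesssim\|G\|^2_{\mathbb X_h'}\quad(G\in\mathbb X_h'), \tag{4}
$$
and the second follows by duality. Taking $y_i=\theta_iP_ix$ and $G=\mathcal K(x,\cdot)$ bounds $T$. ∎

For $x=(u,p)\in\mathbb X_h$, we write $P_ix=x_i=(u_i,p_i)$ and
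$$
\sigma_i^2=|u_i|_1^2+\varepsilon\|p_i\|^2,\qquad \sigma^2=\sum_{i=0}^N\sigma_i^2.
$$
We also introduce the functionals
$$
R(v)=a(u,v)-(p,\nabla\cdot v),\qquad s(q)=(\nabla\cdot u+\varepsilon p,q),
$$
whose norms are taken in $\mathbb V_h'$ and $\mathbb Q_h'$. With $\mathbb V_0=\mathbb V_H$ and $\mathbb Q_0=\mathbb Q_H$, the definition of $P_i$ reads
$$
R(v)=a(u_i,v)-(p_i,\nabla\cdot v)\quad(v\in\mathbb V_i),\qquad s(q)=(\nabla\cdot u_i+\varepsilon p_i,q)\quad(q\in\mathbb Q_i). \tag{5}
$$

**The shifted problem.** Given $z\in\mathbb C$ and $f=(f_u,f_p)\in\mathbb X_h$, find $x\in\mathbb X_h$ such that
$$
(T-z)x=f. \tag{6}
$$

Since $\mathcal K(x_i,x_i)=\mathcal K(x,x_i)$, every solution satisfies
$$
\sum_{i=0}^N\theta_i\mathcal K(x_i,x_i)=\bar z\,\mathcal K(x,x)+\mathcal K(x,f). \tag{7}
$$
By (2), the real part of the left side is equivalent to $\sigma^2$. For $z<0$, the two quadratic terms have opposite signs. The same observation shows that a product of two strictly accretive matrices has no negative eigenvalue [1]. Here, however, $\mathcal K$ gives no uniform control of the pressure. We have to recover all of $x$ from $\sigma$ and from the pressure component of (6).

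### 3.4 Well-posedness of the shifted problems

Set $\Lambda=(H/\delta)^3$. We first estimate $\|s\|=\|\mathcal P_{\mathbb Q_h}\nabla\cdot u+\varepsilon p\|$, where $\mathcal P_{\mathbb Q_h}$ is the $L^2$ projection. For $\varepsilon=0$, this is the projected divergence in the norm of [22].

**Lemma 3.** *For every $x\in\mathbb X_h$, $\|s\|\lesssim\Lambda^{1/2}\sigma$. For discontinuous pressures, $\|s\|\lesssim\sigma$.*

*Proof.* By (5), $|s(q)|\lesssim\sigma_i\|q\|$ on $\mathbb Q_i$. Let $q\in\mathbb Q_h$.

In the discontinuous case, let $q_0\in\mathbb Q_H$ consist of the means of $q$ over the $\omega_i$. Then $q=q_0+\sum_i(q-q_0)\mathbf 1_{\omega_i}$ is an orthogonal splitting into members of the $\mathbb Q_i$, and the claim follows.

In the continuous case, let $\mathbb M_i$ consist of the members of $\mathbb M_h$ that vanish outside $\Omega_i$. The functional $s-(\nabla\cdot u_i+\varepsilon p_i,\cdot)$ vanishes on the mean-free members of $\mathbb M_i$. Hence there is a constant $c_i$ such that
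$$
|s(\phi)-(c_i,\phi)|\lesssim\sigma_i\|\phi\|\qquad\forall\phi\in\mathbb M_i. \tag{8}
$$
Write $i\sim j$ if $\bar\omega_i$ and $\bar\omega_j$ have a common point $y$. Add the fine hat functions whose vertices lie within $\delta/2$ of $y$, and normalize the sum. This gives $\phi\in\mathbb M_i\cap\mathbb M_j$ with $\int\phi=1$ and $\|\phi\|\lesssim\delta^{-d/2}$. By (8),
$$
|c_i-c_j|\lesssim\delta^{-d/2}(\sigma_i+\sigma_j)\qquad(i\sim j).
$$

Let $q_0\in\mathbb Q_H$ be the $L^2$ projection of $q$ onto $\mathbb M_H$, and put $q'=q-q_0$. Assign each fine pressure node to one $\bar\omega_i$ that contains it. This splits $q'=\sum_iq_i'$ with $q_i'\in\mathbb M_i$. On $\omega_j$ only the terms with $i\sim j$ are nonzero, and $\|q_i'\|_{L^2(\omega_j)}\lesssim\|q'\|_{L^2(\omega_j)}$.

Let $c_H$ be a lowest-order continuous coarse function whose value at each vertex is $c_i$, for some $\bar\omega_i$ containing that vertex. Since $(c_H,q')=0$,
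$$
\sum_i(c_i,q_i')=\sum_j\Big[\sum_{i\sim j}(c_i-c_j,q_i')_{\omega_j}+(c_j-c_H,q')_{\omega_j}\Big].
$$
The modulus of the right side is at most
$$
C\sum_jH^{d/2}\max_{i\sim j}|c_i-c_j|\,\|q'\|_{L^2(\omega_j)}\lesssim(H/\delta)^{d/2}\sigma\|q\|.
$$
Combining this with (8) and $|s(q_0)|\lesssim\sigma_0\|q\|$ proves the lemma, because $d\le3$. ∎

Since $\mathbb Z_H\not\subset\mathbb Z_h$, we do not ask for an exact splitting of $\mathbb Z_h$ into coarse and local kernels. A splitting with a small remainder is enough. The localization of a stream function used below is familiar from [6].

**Lemma 4.** *Let $w\in\mathbb Z_h$ and $0<\tau\le1$. There are $w_0\in\mathbb Z_H$ and $w_i\in\mathbb V_i\cap\mathbb Z_h$, $i\ge1$, such that*
$$
\sum_{i=0}^N|w_i|_1^2\lesssim\tau^{-4}\Lambda|w|_1^2,\qquad \Big|w-\sum_{i=0}^Nw_i\Big|_1\lesssim(\tau+H_*)|w|_1.
$$
*Here $H_*=0$ if $\Omega$ is simply connected, and $H_*=H$ otherwise.*

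*Proof.* **Step 1: removing the divergence.** Let $J:L^2(\Omega)\to\mathbb M_h$ be the projection defined by dual basis functions, each supported on one fine element containing the corresponding node. The function $g=\nabla\cdot w$ is orthogonal to $\mathbb M_h$, so $J^*g=0$. For $K\in\mathcal T_h$ put $g_K=(I-J^*)(\mathbf 1_Kg)$. Then
$$
g=\sum_Kg_K,\qquad g_K\perp\mathbb M_h,\qquad \|g_K\|\lesssim\|g\|_{L^2(K)}.
$$
Each $g_K$ has zero mean and is supported in the patch of elements touching $K$. This patch is face-connected. So there is a field $y_K$ in $H_0^1$ of the patch with $\nabla\cdot y_K=g_K$ and $|y_K|_1\lesssim\|g_K\|$. To construct it, transfer the element means with face bubbles and then solve on each element.

Put $y_i=\sum_{K\subset\bar\omega_i}y_K$ and $v=w-\sum_iy_i$. Then
$$
\nabla\cdot v=0,\qquad \nabla\cdot y_i\perp\mathbb M_h,\qquad |v|_1^2+\sum_i|y_i|_1^2\lesssim|w|_1^2.
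$$

**Step 2: removing the smooth part.** We use the following consequence of [9]. On a bounded Lipschitz domain, every divergence-free $v\in H_0^1$ can be written as
$$
v=\operatorname{curl}\psi+\zeta,\qquad \psi\in H_0^2,\quad \zeta\in H^2\cap H_0^1,\quad \nabla\cdot\zeta=0,\quad \|\psi\|_{H^2}+\|\zeta\|_{H^2}\lesssim|v|_1,
$$
with $\zeta=0$ if the domain is simply connected. For $d=2$, $\psi$ is a scalar.

Let $\ell=H/\tau$. Cut $\psi$ off in a boundary layer of width comparable to $\ell$, and convolve it with an even mollifier of radius comparable to $\ell$. By Hardy's inequality, this gives $\psi^\ell\in C_c^\infty(\Omega)$ with
$$
|\psi-\psi^\ell|_j\lesssim\ell^{2-j}|w|_1\quad(j=0,1,2),\qquad |\psi^\ell|_3\lesssim\ell^{-1}|w|_1.
$$
The field $v^\ell=\operatorname{curl}\psi^\ell+\zeta$ is divergence-free. By the coarse inf-sup condition, its distance from $\mathbb Z_H$ is bounded by a multiple of its distance from $\mathbb V_H$. Hence there is $w_0\in\mathbb Z_H$ with
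$$
|v^\ell-w_0|_1\lesssim H|v^\ell|_2\lesssim(\tau+H_*)|w|_1,\qquad |w_0|_1\lesssim|w|_1.
$$

**Step 3: localizing the rest.** Let $\varphi\ge0$ be a standard mollifier of radius $\delta/2$, and set
$$
\chi_i=\frac{\varphi*\mathbf 1_{\omega_i}}{\varphi*\mathbf 1_\Omega}\quad\text{on }\bar\Omega.
$$
These functions sum to one and satisfy $|D^j\chi_i|\lesssim\delta^{-j}$. Their derivatives vanish outside the $\delta$-neighborhood $\Gamma_\delta$ of the coarse element boundaries. With $\phi=\psi-\psi^\ell$, define
$$
w_i=\Pi_h\big(y_i+\operatorname{curl}(\chi_i\phi)\big).
$$
By (A1), $w_i\in\mathbb V_i\cap\mathbb Z_h$. Since $\Pi_h$ is a projection, $w-\sum_{i\ge0}w_i=\Pi_h(v^\ell-w_0)$. This proves the second estimate.

For the first, we use the strip inequality
$$
\|g\|^2_{L^2(\Gamma_\delta)}\lesssim\delta\big(H^{-1}\|g\|^2+H|g|_1^2\big),\qquad g\in H^1(\Omega),
$$
which follows by summing the standard estimate on coarse elements [19, Chapter 3]. It gives
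$$
\begin{aligned}
\sum_i|\chi_i\phi|_2^2&\lesssim|\phi|_2^2+\delta^{-2}\|\nabla\phi\|^2_{L^2(\Gamma_\delta)}+\delta^{-4}\|\phi\|^2_{L^2(\Gamma_\delta)}\\
&\lesssim\Big(1+\frac{\ell^2/H+H}{\delta}+\frac{\ell^4/H+H\ell^2}{\delta^3}\Big)|w|_1^2\lesssim\tau^{-4}\Lambda|w|_1^2.\qquad∎
\end{aligned}
$$

The next lemma takes the place of the inf-sup condition for (6). Its constant does not depend on the overlap.

**Lemma 5.** *Let $x\in\mathbb X_h$, $\pi\in\mathbb Q_h$ and $t\ge0$. Define $\rho(v)=R(v)+(\pi,\nabla\cdot v)$ on $\mathbb V_h$. Then*
$$
\|\pi\|\lesssim\eta:=\sigma+\|\rho\|+\Big\|\sum_{i=0}^N\theta_ip_i+t\pi\Big\|.
$$

*Proof.* By (5),
$$
(\pi-p_i,\nabla\cdot v)=\rho(v)-a(u_i,v)\qquad\forall v\in\mathbb V_i. \tag{9}
$$
For $i\ge1$, the pressure $p_i$ has zero mean on $\Omega_i$. So (A2) gives
$$
\|p_i-(\pi-\bar\pi_i)\|_{L^2(\Omega_i)}\lesssim\|\rho\|_{\mathbb V_i'}+\sigma_i.
$$
Summing with the help of (4) yields $\|\sum_{i\ge1}p_i-L\pi\|\lesssim\sigma+\|\rho\|$. Therefore
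$$
\|(L+t)\pi+\theta p_0\|\lesssim\eta. \tag{10}
$$

Put $\pi_1=(I-E)\pi$ and $\pi_2=E\pi$. Apply (A3) to $\hat q=p_0-\pi_2$. The resulting $v\in\mathbb V_H$ satisfies
$$
\|\hat q\|^2=(\hat q,\nabla\cdot v)=(p_0-\pi,\nabla\cdot v)+(\pi_1,(I-E)\nabla\cdot v).
$$
By (9) with $i=0$,
$$
\|p_0-\pi_2\|\le\gamma\|\pi_1\|+C\eta. \tag{11}
$$

Test the function in (10) with $\pi$. Using (3), (11) and $(p_0,\pi)=(p_0,\pi_2)$, we get
$$
\|\pi_1\|^2+\theta\|\pi_2\|^2\le\theta\gamma\|\pi_1\|\,\|\pi_2\|+C\eta\|\pi\|. \tag{12}
$$
If $\theta\gamma^2\le2$, the first term on the right is at most $\frac34\|\pi_1\|^2+\frac23\theta\|\pi_2\|^2$, and the claim follows.

Otherwise $\gamma\xi\le1/2$. Test the function in (10) with $\pi_1$ instead. We have $(p_0,\pi_1)=0$, $(L\pi_1,\pi_1)\ge\|\pi_1\|^2$ and $|(L\pi_2,\pi_1)|\le\xi\|\pi_2\|\|\pi_1\|$. Thus
$$
\|\pi_1\|\le\xi\|\pi_2\|+C\eta. \tag{13}
$$
The first term on the right of (12) is now at most $\frac\theta2\|\pi_2\|^2+C\eta\|\pi\|$, and the claim follows again. ∎

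These lemmas give uniform well-posedness on the whole half-line $z\le0$.

**Theorem 1.** *In the operator norm induced by $\|\cdot\|_X$,*
$$
\|(T+t)^{-1}\|\le\frac Ct\quad\text{for all }t>0,\qquad \|T^{-1}\|\le C\Big(\frac H\delta\Big)^3.
$$

*Proof.* The space is finite-dimensional, so a priori bounds suffice. Let $x$ solve (6) with $z=-t\le0$. The real part of (7) gives
$$
\sigma^2+t|u|_1^2\lesssim\|x\|_X\|f\|_X. \tag{14}
$$

Let $t>0$. Apply Lemma 5 with $\pi=p$. Then $\rho=a(u,\cdot)$ and $\sum_i\theta_ip_i+tp=f_p$, so $\|p\|\lesssim|u|_1+\sigma+\|f\|_X$. With (14),
$$
\|x\|_X^2\lesssim(1+t^{-1})\|x\|_X\|f\|_X+\|f\|_X^2.
$$
This proves the first bound for $t\le2M$. For $t>2M$ it follows from the Neumann series.

Let $t=0$, and split $w\in\mathbb Z_h$ as in Lemma 4. By (5), $R(w_i)=a(u_i,w_i)$ for every $i\ge0$. Hence
$$
|R(w)|\lesssim\big(\tau^{-2}\Lambda^{1/2}\sigma+(\tau+H_*)\|R\|\big)|w|_1.
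$$
Let $\rho$ be a norm-preserving extension of $R|_{\mathbb Z_h}$ to $\mathbb V_h$. Since $\rho-R$ vanishes on $\mathbb Z_h$, it equals $(\pi,\nabla\cdot\,)$ for some $\pi\in\mathbb Q_h$. Lemma 5 gives
$$
\|R\|\lesssim\|\rho\|+\|\pi\|\lesssim\tau^{-2}\Lambda^{1/2}\sigma+(\tau+H_*)\|R\|+\|f\|_X.
$$
Fix $\tau$ and $H_0$ so small that the middle term can be absorbed. Lemmas 2 and 3 then show that
$$
\|x\|_X\lesssim\|R\|+\|s\|\lesssim\Lambda^{1/2}\sigma+\|f\|_X.
$$
By (14), $\|x\|_X\lesssim\Lambda\|f\|_X$. ∎

#### A sharper estimate in the symmetric case

**Theorem 2.** *Assume that $a$ is symmetric and the pressures are discontinuous. There are constants $z_0,C_1>0$ such that*
$$
\|(T-z)^{-1}\|\le|z|^{-3/2}\qquad\text{if }\ |z|\le z_0\ \text{ and }\ \operatorname{dist}(z,[0,\infty))>C_1|z|^{3/2}.
$$

*Proof.* Let $0<|z|\le z_0\le1$. Suppose that (6) holds with $x\ne0$ and $\|f\|_X\le|z|^{3/2}\|x\|_X$. It suffices to show that $\operatorname{dist}(z,[0,\infty))\lesssim|z|^{3/2}$.

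By (7), $\sigma^2\lesssim|z|\,\|x\|_X^2$. Lemma 3 then gives
$$
a(u,u)+|z|^{-1}\|\mathcal P_{\mathbb Q_h}\nabla\cdot u+\varepsilon p\|^2\lesssim\|x\|_X^2. \tag{15}
$$
For $\varepsilon=0$, the left side is the squared velocity norm of [22] with weight $r=1/|z|$.

Lemma 5 with $\pi=p$ and $t=0$ gives $\|p\|\lesssim|u|_1+|z|^{1/2}\|x\|_X$. For small $z_0$, it follows that
$$
\|x\|_X^2\lesssim\mathcal E:=a(u,u)+\varepsilon\|p\|^2.
$$
Let $\mathcal E_i=a(u_i,u_i)+\varepsilon\|p_i\|^2\ge0$. By symmetry and (5),
$$
\mathcal K(x,x)=\mathcal E+2\mathrm i\operatorname{Im}s(p),\qquad \mathcal K(x_i,x_i)=\mathcal E_i+2\mathrm i\operatorname{Im}s(p_i).
$$
Insert these into (7), and use $\sum_i\theta_ip_i=zp+f_p$. By (15),
$$
\Big|\bar z\mathcal E-\sum_i\theta_i\mathcal E_i\Big|\le2|z||s(p)|+2|s(zp+f_p)|+|\mathcal K(x,f)|\lesssim|z|^{3/2}\|x\|_X^2.
$$
Dividing by $\mathcal E$ proves the claim. ∎

## 4 Solution of linear systems

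We apply full GMRES to the preconditioned system, in the inner product of $\|\cdot\|_X$. After $n$ steps, the preconditioned residual has been reduced by a factor of at most $\|\mathsf p(T)\|$, for every polynomial $\mathsf p$ of degree at most $n$ with $\mathsf p(0)=1$. We estimate this norm by a contour integral, as in [20].

### 4.1 Convergence of GMRES

The following lemma is a standard use of Faber polynomials [16].

**Lemma 6.** *Let $S\subset\mathbb C\setminus\{0\}$ be a closed Jordan region. Let $g$ be the Green function of its complement with pole at infinity, and let $0<g_*\le\min\{1,g(0)\}$. For every $n$ there is a polynomial $\mathsf p$ of degree at most $n$ with $\mathsf p(0)=1$ and*
$$
\max_S|\mathsf p|\le6g_*^{-1}e^{-ng_*/2}.
$$

*Proof.* If $e^{ng_*/2}<4/g_*$, take $\mathsf p=1$. Otherwise, let $\Phi$ map the complement of $S$ conformally onto $|w|>1$, fixing infinity, so that $g=\log|\Phi|$. The Faber polynomial satisfies $F_n=\Phi^n+\sum_{k\ge1}b_k\Phi^{-k}$, and the area theorem gives $\sum_kk|b_k|^2\le n$. Wherever $g\ge g_*/2$, the Cauchy–Schwarz inequality yields
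$$
|F_n-\Phi^n|\le\Big(n\log\frac1{1-e^{-g_*}}\Big)^{1/2}\le\Big(\frac{2n}{g_*}\Big)^{1/2}\le\frac2{g_*}e^{ng_*/2}.
$$
Thus $|F_n|\le3g_*^{-1}e^{ng_*/2}$ on the curve $g=g_*/2$, and hence on $S$. Also $|F_n(0)|\ge\frac12e^{ng_*}$. Take $\mathsf p=F_n/F_n(0)$. ∎

**Theorem 3.** *There are positive constants $C$, $c$ and $\kappa$, independent of $h$, $H$, $\delta$, $N$ and $\varepsilon$, with the following property. For every $n$ there is a real polynomial $\mathsf p$ of degree at most $n$ with $\mathsf p(0)=1$ and*
$$
\|\mathsf p(T)\|\le C\Big(\frac H\delta\Big)^{\kappa+9/2}\exp\Big(-c\,n\Big(\frac\delta H\Big)^{\kappa}\Big).
$$
*Consequently, GMRES reduces the residual by a factor $\mathrm{tol}\in(0,1)$ in at most*
$$
C\Big(\frac H\delta\Big)^{\kappa}\log\frac{2H}{\delta\cdot\mathrm{tol}}
$$
*steps. If $a$ is symmetric and the pressures are discontinuous, one can take $\kappa=3/2$.*

*Proof.* Theorem 1 and the Neumann series give a constant angle $\phi\in(0,\pi/2)$ and a radius $m=c/\Lambda\le1$ such that
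$$
\|(T-z)^{-1}\|\lesssim|z|^{-1}\ \text{ if }|\arg(-z)|\le\phi,\qquad \|(T-z)^{-1}\|\le m^{-1}\ \text{ if }|z|\le m.
$$
In the general case, put $\vartheta(r)=\pi-\phi$. In the case of Theorem 2, put $\vartheta(r)=\min\{\pi-\phi,C_2r^{1/2}\}$, with a constant $C_2>\pi\max\{C_1,z_0^{-1/2}\}$. Define
$$
S_m=\{z:\ m\le|z|\le M+2,\ |\arg z|\le\vartheta(|z|)\}.
$$
Since $\operatorname{dist}(z,[0,\infty))\ge|z||\arg z|/\pi$, Theorems 1 and 2 bound the resolvent by $Cm^{-3/2}$ on $\partial S_m$ and outside $S_m$. The length of $\partial S_m$ is bounded. Cauchy's formula therefore gives
$$
\|\mathsf p(T)\|\lesssim\Lambda^{3/2}\max_{S_m}|\mathsf p|. \tag{16}
$$

Let $g_m$ be the Green function for $S_m$, and let $g_0$ be the one for the fixed set $S_0\supset S_m$, obtained by taking $m=0$. Harnack's inequality in $|z|<m$ and monotonicity give
$$
g_m(0)\ge\tfrac13g_m(-m/2)\ge\tfrac13g_0(-m/2).
$$
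It remains to bound $g_0$ from below on $[-1,0)$.

In the general case, compare $g_0$ with $\operatorname{Re}\,(-z)^{\pi/\phi}$ on the sector $|\arg(-z)|<\phi/2$, $|z|<1$. The second function vanishes on the two sides, and $g_0\ge c$ on the arc. The maximum principle gives $g_0(-t)\gtrsim t^\nu$ with $\nu=\pi/\phi$.

In the case of Theorem 2, consider the disk $|w-C_2^{-1}|<C_2^{-1}$. For $w$ in this disk, the point $z=-w^2$ satisfies
$$
|\arg z|=\pi-2|\arg w|\ge2\cos(\arg w)>C_2|w|=C_2|z|^{1/2},
$$
so $z\notin S_0$. Thus $g_0(-w^2)$ is positive and harmonic in the disk. Harnack's inequality gives $g_0(-t)\gtrsim t^\nu$ with $\nu=1/2$.

In both cases $g_m(0)\gtrsim\Lambda^{-\nu}$. Lemma 6 and (16) prove the estimate with $\kappa=3\nu$. Since $T$ is real, we may replace the coefficients of $\mathsf p$ by their real parts. ∎

**Remark.** For nodal bases, the norm $\|\cdot\|_X$ and a multiple of the Euclidean norm differ by a factor of at most $Ch^{-1}$. GMRES in the Euclidean inner product therefore obeys the same bound, with $\mathrm{tol}$ replaced by $ch\cdot\mathrm{tol}$.

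### 4.2 The hybrid preconditioner

The coarse problem is often applied multiplicatively. With $T_1=\sum_{i\ge1}P_i$, the preconditioned operator is then
$$
T_{\rm hy}=P_0+(I-P_0)T_1.
$$

**Corollary 1.** *If $\gamma\xi\le1/2$, then Theorem 3 also holds for $T_{\rm hy}$. This includes cases 1 and 2 of Lemma 1.*

*Proof.* The space $\ker P_0$ is invariant under $T_{\rm hy}$ and contains the range of $I-T_{\rm hy}=(I-P_0)(I-T_1)$. Multiplying $\mathsf p(z)$ by $1-z$, we see that it suffices to prove Theorems 1 and 2 on $\ker P_0$.

For $x\in\ker P_0$, the equation $(T_{\rm hy}-z)x=f$ reads
$$
T_1x=zx+f+x_*,\qquad x_*=(u_*,p_*)\in\mathbb X_H.
$$
Since $x_0=0$, we have $\mathcal K(x,x_*)=0$ and $s(p_*)=0$. So (7), and the identity $\sum_is(p_i)=s(zp+f_p)$ used in Theorem 2, remain valid.

In Lemma 5, replace $\sum_i\theta_ip_i$ by $\sum_{i\ge1}p_i-p_*$. Then (13) still holds, because $(p_*,\pi_1)=0$. Inequality (11) becomes $\|\pi_2\|\le\gamma\|\pi_1\|+C\eta$. Since $\gamma\xi\le1/2$, the two together give $\|\pi\|\lesssim\eta$. The rest of the proofs is unchanged. ∎

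### 4.3 Comparison with the positive definite theory

Table 1 places Theorem 3 beside the closest earlier results. Logarithmic factors of $H/\delta$ and $\mathrm{tol}$ are omitted.

**Table 1.** Iteration bounds for two-level overlapping Schwarz methods.

| Result | System | Pressure | Iterations |
|---|---|---|---|
| [7, 11] | pressure eliminated, $\varepsilon>0$ | discontinuous | $(H/\delta)^{3/2}$ times a power of $1+\log(H/h)$ |
| [7, 14, 15] | saddle point | either | numerical evidence |
| Theorem 3 | symmetric saddle point, $0\le\varepsilon\le1$ | discontinuous | $(H/\delta)^{3/2}$ |
| Theorem 3 | any system (1), $0\le\varepsilon\le1$ | either | $(H/\delta)^{\kappa}$ |

The bound $\|T\|\,\|T^{-1}\|\lesssim(H/\delta)^3$ from Lemma 2 and Theorem 1 is the saddle point analogue of the cubic estimate in [7], with no factor involving $H/h$. The results of [7, 11] are stronger in one respect: they are uniform with respect to coefficient jumps between subdomains, whereas our constants depend on $\alpha$. For numerical experiments with the saddle point method we refer to [7, 14, 15].

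## Concluding remarks

We have shown that the monolithic two-level Schwarz method is scalable and robust in the incompressible limit, for continuous and discontinuous pressures. The proof rests on the uniform well-posedness of the shifted preconditioned equations along a half-line. It needs no symmetry of the velocity form, and no smallness of the coarse mesh when the domain is simply connected.

Some cases are not covered. The overlap must contain a fixed number of element layers. For the undamped method with $\gamma>\sqrt2$, we have verified (A4) only in cases 1 and 2 of Lemma 1. The exponent $\kappa$ is not explicit for continuous pressures or nonsymmetric forms. The estimates are not uniform in the Reynolds number or in coefficient jumps.
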